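\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\CC{{\mathbb C}}
\def\OO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cH{{\mathcal H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Theta regularity and theta duals of Brill--Noether loci}
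\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction}

Pareschi and Popa introduced in \cite{PP1} an analogue of Castelnuovo--Mumford regularity for sheaves on principally polarized abelian varieties. Its first test cases were the special subvarieties of Jacobians. They treated the loci $W_d$ of effective line bundles in \cite{PP1}, and the singular locus $W^1_{g-1}$ of the theta divisor in \cite{PP2}. They then asked for the regularity of $W^r_d$ with $r$ and $d$ arbitrary (\cite{PP2}, Question 4.5, repeated in \cite{PP3}). In this paper we answer their question for every Brill--Noether locus of the expected dimension, and therefore for all Brill--Noether loci of a general curve. The same computation determines the translates of the theta divisor which contain $W^r_d$. These are parametrized by a difference variety, so that Welters' description of the surface $C-C$ extends to all $r$ and $d$.

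Let $C$ be a smooth complex projective curve of genus $g\geq 2$. Given $r$ and $d$, we put
$$p=r+1,\qquad s=g-d+r,\qquad \rho=g-ps,$$
and we assume that $p,s\geq 1$ and $\rho\geq 0$. We regard $W^r_d\subseteq X=\Pic^d(C)$ as a scheme, with its usual determinantal structure, and we let $\Theta$ be a theta divisor on $X$. For a coherent sheaf $\cF$ on $X$, set
$$V^q(\cF)=\{P\in\Pic^0(X)\mid H^q(\cF\otimes P)\neq 0\}.$$
One says that $\cF$ satisfies $IT_0$ if $V^q(\cF)=\emptyset$ for all $q\geq 1$, and that $\cF$ is \emph{$M$-regular} if ${\rm codim}\,V^q(\cF)>q$ for all $q\geq 1$. The \emph{$\Theta$-regularity} of $\cF$ is the least $k$ for which $\cF((k-1)\Theta)$ is $M$-regular. If $p=1$ or $s=1$, then $W^r_d$ is, up to Serre duality, one of the loci treated in \cite{PP1}. In the remaining cases we prove the following.

\begin{introtheorem}
Suppose that $\dim W^r_d=\rho$ and that $n=\min\{p,s\}\geq 2$. Then $\cI_{W^r_d}(c\Theta)$ is $M$-regular if and only if $c\geq n$, and it satisfies $IT_0$ if and only if $c\geq n+1$. In particular, the $\Theta$-regularity of $\cI_{W^r_d}$ is $n+1$.
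\end{introtheorem}

For $r\geq 1$ and $d\leq g-1$ the regularity is thus $r+2$, whatever the genus and the degree. The closest earlier work is that of Lombardi and Niu \cite{LN}. For Petri general curves they obtained upper bounds, such as $2+4\lfloor\sqrt{ps}\rfloor$.

The twist $c=1$ leads to a more classical problem. For $M\in\Pic^{g-1-d}(C)$, let $\Theta_M\subset X$ be the divisor of those $L$ with $h^0(L\otimes M)\neq 0$. The \emph{theta dual} $V(W^r_d)$, introduced in \cite{PP4}, is the scheme parametrizing the $M$ for which $W^r_d\subseteq\Theta_M$. A line bundle with $r+1$ sections remains effective after subtracting $r$ points, so the theta dual contains the difference variety $W_{s-1}-W_r$. For $r=0$ the two are equal, by a classical result whose scheme-theoretic form is in \cite{PP4}. For $r=1$, $d=g-1$ and $g\geq 5$, their equality as sets is the theorem of Welters \cite{We} behind his determination of the base locus of $\Gamma_{00}$. We show that equality holds in the whole Brill--Noether range, even when $W^r_d$ is finite.

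\begin{introtheorem}
If $\dim W^r_d=\rho$, then $V(W^r_d)$ is reduced and equal to $W_{s-1}-W_r$.
\end{introtheorem}

This supplies equations for difference varieties.

\begin{introcorollary}
On a Petri general curve, $W_a-W_b$ lies in a translate of the theta divisor if and only if $(a+1)(b+1)\leq g$. In that case it is the scheme-theoretic intersection of the translates which contain it.
\end{introcorollary}

It also determines all the inclusions between translates of Brill--Noether loci of such a curve.

\begin{introtheorem}
Let $C$ be Petri general and let $p,s\geq 2$. Let $r'\geq 0$ and $d'$ satisfy $s'=g-d'+r'\geq 1$, and let $M\in\Pic^{d'-d}(C)$. Then $M+W^r_d\subseteq W^{r'}_{d'}$ if and only if $r'\leq r$, $s'\leq s$ and $M\in W_{s-s'}-W_{r-r'}$.
\end{introtheorem}

For $d'=d\leq g-1$ and $0\leq k\leq r$, this reads
$$\{\xi\in\Pic^0(C)\mid \xi+W^r_d\subseteq W^{r-k}_d\}=W_k-W_k.$$
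Welters' theorem is the case $k=r=1$, $d=g-1$. The case $k=0$, which concerns the translations preserving $W^r_d$, was studied by Teixidor \cite{Te}.

The proofs begin with the description of $W^r_d$ as a degeneracy locus of a map $A\to B$, where $A$ is a Picard bundle and $B$ is a sum of numerically trivial line bundles. Pareschi and Popa \cite{PP2} used the Eagon--Northcott complex of this map to study $W_d$, and Lombardi and Niu \cite{LN} used its Lascoux complex. We work with the Lascoux complex as well, but we treat its linear strands separately. They are indexed by $t=1,\ldots,n$. Extracting $t$ copies of the determinant from each Schur functor, we write the terms of the $t$-th strand as $\OO_X(-t\Theta)$ times mixed tensors in $A$, $B$ and their duals. The number of factors in these tensors no longer depends on the ranks of $A$ and $B$, and their cohomology can be computed on products of the curve.

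After twisting by $c\Theta$, the strands with $t<c$ contribute no higher cohomology, while those with $t>c$ contribute only in degrees greater than $\rho$. The strand with $t=c$ has cohomology only along translates of difference varieties. For $c\geq n$ this gives the upper bound on the regularity, and an explicit map out of the last term of the resolution shows that the bound is attained. For $c=1$ it shows that the theta dual depends only on the first strand, whose Fourier--Mukai transform turns out to be a line bundle on $W_{s-1}-W_r$.

Section 1 contains the cohomological computations. The regularity is determined in Section 2 and the theta dual in Section 3. In Section 4 we derive the consequences for Petri general curves.

\section{\bf Picard bundles and the resolution of $W^r_d$}

\subsection*{\bf Notations and conventions}

We keep the notation $p$, $s$, $\rho$, with $p,s\geq 1$ and $\rho\geq 0$. The scheme $W=W^r_d$ is then nonempty, and all its components have dimension at least $\rho$. \emph{We assume throughout that $\dim W=\rho$.} On a Petri general curve every Brill--Noether locus is reduced and has the expected dimension, and it is empty when the expected dimension is negative. We refer to \cite{ACGH}, Chapters IV and V, for these facts.

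We write $C_a$ for the $a$-th symmetric product of $C$, and
$$Z_{a,b}=W_a-W_b\subseteq\Pic^{a-b}(C)$$
for the image of $C_a\times C_b$ under the difference map, with the reduced structure. It is irreducible, and it has dimension $a+b$ if $a+b\leq g$. We put
$$J=\Pic^0(C),\qquad X=\Pic^d(C),\qquad Y=\Pic^{g-1-d}(C)=\Pic^{s-p}(C).$$

Let $\cL$ be a Poincar\'e bundle on $C\times X$ which is trivial on $\{x_0\}\times X$ for some $x_0\in C$, and let $\cL_x$ be its restriction to $\{x\}\times X$. For a line bundle $M=\OO_C(\sum n_xx)$, set $P_M=\bigotimes\cL_x^{\otimes n_x}$. We also write $P_E=P_{\OO_C(E)}$ when $E$ is a divisor. By the autoduality of the Jacobian, $M\mapsto P_M$ is an isomorphism $\Pic^e(C)\simeq\Pic^0(X)$ for every $e$. We denote by $\cP$ a corresponding Poincar\'e bundle on $\Pic^e(C)\times X$.

Let $\pi:C\times X\to X$ be the projection and let $D$ be a reduced divisor of large degree on $C$. Consider the evaluation map
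$$\varphi:A=\pi_*\cL(D)\longrightarrow B=\pi_*\bigl(\cL(D)|_{D\times X}\bigr)\simeq\bigoplus_{x\in D}\cL_x.$$
The bundles $A$ and $B$ have ranks $m+p$ and $m+s$, where we may assume that $m\geq 2$. The ideal $\cI_W$ is generated by the minors of $\varphi$ of size $m+1$, and it does not depend on $D$. We choose $\Theta$ so that
$$\OO_X(\Theta)=\det B\otimes\det A^*=(\det R\pi_*\cL)^{-1}.$$
Twisting by a point $x$ multiplies the determinant of cohomology by $\cL_x$. Hence
$$\OO_X(\Theta_M)\simeq\OO_X(\Theta)\otimes P_M^{-1}\qquad\text{for } M\in Y.$$

We use the Fourier--Mukai transform \cite{Mk} in the contravariant form employed in \cite{PP4}. For $\cF$ in the bounded derived category of $X$, with derived dual $\cF^\vee$, put
$$\Phi(\cF)=R\,{\rm pr}_{Y*}\bigl({\rm pr}_X^*\cF^\vee\otimes\cP\bigr)[g].$$
This is a complex on $Y$, and $\Phi(\cF[1])=\Phi(\cF)[-1]$. By base change and Serre duality,
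\begin{equation}\label{fibre}
\cH^{-q}\bigl(\Phi(\cF)\otimes^{L}\CC(M)\bigr)\simeq H^q(X,\cF\otimes P_M^{-1})^*\qquad\text{for } M\in Y.
\end{equation}
Consequently, if $H^q(\cF\otimes P)=0$ for all $q<q_0$ and all $P\in\Pic^0(X)$, then $\Phi(\cF)$ is concentrated in degrees $\leq -q_0$. In particular, the transform of a sheaf is concentrated in degrees $\leq 0$.

\subsection*{\bf Tensor products of Picard bundles}

The cohomology of Picard bundles was studied by Kempf \cite{Ke} and Mukai \cite{Mk}, and that of their tensor powers in \cite{PP2}. We need a version which involves both $A$ and its dual.

\begin{proposition}\label{picard}
Let $N=A^{\otimes a}\otimes(A^*)^{\otimes b}$ and $P\in\Pic^0(X)$.
\begin{itemize}
\item[(i)] If $c>0$, then $H^i(N(c\Theta)\otimes P)=0$ for $i>a$.
\item[(ii)] If $c<0$, then $H^i(N(c\Theta)\otimes P)=0$ for $i<g-b$.
\item[(iii)] Let $M_0\in\Pic^{s-p-a+b}(C)$ and define $\delta:C^{a+b}\to Y$ by
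$$\delta(x_1,\ldots,x_a,y_1,\ldots,y_b)=M_0(x_1+\cdots+x_a-y_1-\cdots-y_b).$$
There is a line bundle $\cN$ on $C^{a+b}$ such that
$$\Phi(N\otimes P_{M_0})\simeq R\delta_*\cN\,[a].$$
The action of $\mathfrak S_a\times\mathfrak S_b$ on the factors of $N$ corresponds to an action on $\cN$ which lifts the permutation action on $C^{a+b}$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $A=R\pi_*\cL(D)$, and relative duality gives
$$A^*\simeq R\pi_*\bigl(\cL^{-1}\otimes\omega_C(-D)\bigr)[1].$$
For $z=(x,y)\in C^{a+b}$, write $E_z=\sum x_k-\sum y_l$. By the K\"unneth formula, $N\simeq R\,{\rm pr}_{X*}\cK\,[b]$, where $\cK$ is a line bundle on $C^{a+b}\times X$ whose restriction to $\{z\}\times X$ is $P_{E_z}$. Therefore
$$H^i(N(c\Theta)\otimes P)\simeq H^{i+b}\bigl(C^{a+b}\times X,\ \cK\otimes{\rm pr}_X^*P(c\Theta)\bigr).$$
The line bundle on the right is ample on each $\{z\}\times X$ if $c>0$, and anti-ample if $c<0$. Its derived direct image on $C^{a+b}$ is thus a vector bundle, placed in degree $0$ or in degree $g$ respectively. Nonvanishing forces $i+b\leq a+b$ in the first case and $i+b\geq g$ in the second. This proves (i) and (ii).

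In the same way $N^*\simeq R\,{\rm pr}_{X*}\cK'\,[a]$, where $\cK'$ restricts to $P_{E_z}^{-1}$ on $\{z\}\times X$. Hence $\Phi(N\otimes P_{M_0})$ is the derived direct image on $Y$, shifted by $a+g$, of the line bundle
$$\cK'\otimes P_{M_0}^{-1}\otimes\cP\qquad\text{on } C^{a+b}\times Y\times X.$$
Consider the smooth map
$$\psi:C^{a+b}\times Y\longrightarrow J,\qquad \psi(z,M)=M\otimes\delta(z)^{-1},$$
whose fibre over the origin is the graph of $\delta$. By the seesaw principle, our line bundle differs from $(\psi\times{\rm id})^*\cP$ by a pull-back from $C^{a+b}\times Y$. Now $R\,{\rm pr}_{J*}\cP\simeq\CC(0)[-g]$ by \cite{Mu}, \S13. By flat base change, the derived direct image on $C^{a+b}\times Y$ is a line bundle $\cN$ on the graph of $\delta$, placed in degree $g$. Pushing forward to $Y$ gives the formula in (iii). The last assertion holds because $\cK'$ is naturally linearized and the K\"unneth isomorphism is equivariant up to a sign character.
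\end{proof}

\subsection*{\bf The Lascoux resolution}

We write $S_\lambda$ for the Schur functor of highest weight $\lambda$, where negative entries are allowed, and $\alpha'$ for the conjugate of a partition $\alpha$. Consider the triples $(t,\alpha,\beta)$ in which $1\leq t\leq\min\{p,s\}$, the partition $\alpha$ has at most $t$ rows and $s-t$ columns, and the partition $\beta$ has at most $p-t$ rows and $t$ columns. To such a triple we attach the weights
$$\lambda=(t+\alpha_1,\ldots,t+\alpha_t,\ t^m,\ \beta_1,\ldots,\beta_{p-t}),$$
$$\mu=(t+\beta'_1,\ldots,t+\beta'_t,\ t^m,\ \alpha'_1,\ldots,\alpha'_{s-t}),$$
where $t^m$ stands for $m$ entries equal to $t$, and the vector bundle
$$F_{t,\alpha,\beta}=S_\lambda A\otimes S_\mu B^*.$$

\begin{theorem}[Lascoux]\label{lascoux}
There is an exact sequence
$$0\longrightarrow F_{ps}\longrightarrow\cdots\longrightarrow F_2\longrightarrow F_1\longrightarrow\cI_W\longrightarrow 0,$$
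where $F_j$ is the sum of the $F_{t,\alpha,\beta}$ with $t^2+|\alpha|+|\beta|=j$. The differentials are polynomial in $\varphi$ and equivariant for $GL(A)\times GL(B)$. The component from a summand of index $t$ to a summand of index $t'$ is homogeneous of degree $1+(t-t')m$ in $\varphi$.
\end{theorem}

For the generic matrix this is the minimal free resolution of the ideal of minors, in which $F_{t,\alpha,\beta}$ is generated in degree $|\lambda|=j+tm$ (see \cite{La} and \cite{Wey}, \S6.1). It globalizes by equivariance. It remains exact because determinantal ideals are generically perfect and $W$ has codimension $ps$ in the smooth variety $X$ (see \cite{BV}, \S3).

We denote by $F_\bullet$ the complex with $F_j$ in degree $1-j$, so that $F_\bullet\simeq\cI_W$. Since $m\geq 2$, its differential does not increase $t$. The summands with a fixed value of $t$ make up a linear strand of the resolution, as studied in \cite{AW}.

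We now subtract $t$ from all the entries of $\lambda$ and $\mu$. Since $\det A\otimes\det B^*=\OO_X(-\Theta)$, we obtain
\begin{equation}\label{mixed}
F_{t,\alpha,\beta}(t\Theta)\simeq S_{(\alpha,\,0^m,\,\beta-t)}A\otimes S_{(\beta',\,0^m,\,\alpha'-t)}B^*.
\end{equation}
If the positive entries of a dominant weight add up to $a$ and the negative ones to $-b$, then the corresponding Schur functor of $A$ is a direct summand of $A^{\otimes a}\otimes(A^*)^{\otimes b}$. Moreover, $B$ is a sum of line bundles $\cL_x$. It follows that $F_{t,\alpha,\beta}(t\Theta)$ is a direct summand of a direct sum of bundles of the form
\begin{equation}\label{summand}
A^{\otimes a}\otimes(A^*)^{\otimes b}\otimes P_{E-E'},\qquad a=|\alpha|,\quad b=t(p-t)-|\beta|,
\end{equation}
where $E$ and $E'$ are effective divisors supported on $D$, with
$$\deg E=t(s-t)-|\alpha|,\qquad \deg E'=|\beta|.$$

\begin{definition}
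Fix an integer $c$ and $P\in\Pic^0(X)$. A summand $F_{t,\alpha,\beta}$ of $F_j$ \emph{contributes in degree $q$} if
$$H^{q+j-1}\bigl(F_{t,\alpha,\beta}(c\Theta)\otimes P\bigr)\neq 0.$$
\end{definition}

By the hypercohomology spectral sequence, $H^q(\cI_W(c\Theta)\otimes P)$ vanishes if no summand contributes in degree $q$. The same applies to any subcomplex or quotient of $F_\bullet$ made up of some of the summands.

\begin{corollary}\label{contributions}
Suppose that $F_{t,\alpha,\beta}$ contributes in degree $q$, and let $a$, $b$ be as in \eqref{summand}.
\begin{itemize}
\item[(i)] If $t<c$, then $q\leq 0$.
\item[(ii)] If $t>c$, then $q\geq\rho+1$.
\item[(iii)] If $t=c$, then $P$ lies in a closed subset of $\Pic^0(X)$ of dimension at most $a+b$, which depends only on the summand.
\end{itemize}
\end{corollary}

\begin{proof}
We apply Proposition \ref{picard} to the bundles \eqref{summand}, twisted by $(c-t)\Theta$. In case (i) we get $q+j-1\leq|\alpha|$, so that $q\leq 1-t^2-|\beta|\leq 0$. In case (ii) we get $q+j-1\geq g-b$. Since $|\alpha|\leq t(s-t)$, we have
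$$j+b=tp+|\alpha|\leq ps-(p-t)(s-t)\leq ps,$$
and hence $q\geq g-ps+1$. Finally, (iii) follows from \eqref{fibre} and Proposition \ref{picard} (iii), because the image of $\delta$ has dimension at most $a+b$.
\end{proof}

\section{\bf The theta regularity of $W^r_d$}

In this section we prove the first theorem of the Introduction, in the following more precise form.

\begin{theorem}\label{regularity}
Assume that $\dim W=\rho$ and $n=\min\{p,s\}\geq 2$.
\begin{itemize}
\item[(a)] If $c>n$, then $\cI_W(c\Theta)$ satisfies $IT_0$.
\item[(b)] The sheaf $\cI_W(n\Theta)$ is $M$-regular, but it does not satisfy $IT_0$.
\item[(c)] If $c<n$, then $H^{\rho+1}(\cI_W(c\Theta)\otimes P)\neq 0$ for every $P\in\Pic^0(X)$.
\end{itemize}
\end{theorem}

The map $L\mapsto\omega_C\otimes L^{-1}$ preserves the polarizations and replaces $\varphi$ by its transpose. It therefore identifies the schemes $W^r_d$ and $W^{s-1}_{2g-2-d}$, and it interchanges $p$ and $s$. For the rest of this section we may thus assume that $n=p\leq s$. The nonvanishing statements will be deduced from the next result.

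\begin{proposition}\label{nonvanishing}
There are $L\in W$ and $Q\in\Pic^0(X)$ with the following property. If $c$ is an integer and $P\in\Pic^0(X)$, and if
$$\OO_X((p-c)\Theta)\otimes P^{-1}\otimes Q^{-1}$$
has a section which does not vanish at $L$, then $H^{\rho+1}(\cI_W(c\Theta)\otimes P)\neq 0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{regularity}]
Every summand of $F_\bullet$ has $t\leq p$, so (a) follows from Corollary \ref{contributions} (i).

Let now $c=p$ and $q\geq 1$. By the same statement, a summand which contributes in degree $q$ has $t=p$. Then $\beta=\emptyset$, $b=0$ and $j=p^2+|\alpha|$. As $\dim X=g$, we must have $q+j-1\leq g$, and therefore
$$|\alpha|\leq g-q+1-p^2\leq g-q-3.$$
Corollary \ref{contributions} (iii) shows that $V^q(\cI_W(p\Theta))$ has codimension at least $q+3$. Hence $\cI_W(p\Theta)$ is $M$-regular. It does not satisfy $IT_0$, by Proposition \ref{nonvanishing} applied with $P=Q^{-1}$.

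If $c<p$, then $\OO_X((p-c)\Theta)$ is ample, and its twists by $\Pic^0(X)$ are its translates. A general translate of an effective divisor avoids $L$. Thus Proposition \ref{nonvanishing} gives (c) for general $P$, and semicontinuity gives it for all $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonvanishing}]
No component of $W^r_d$ is contained in $W^{r+1}_d$ (\cite{ACGH}, Ch.~IV, Lemma 3.5), so we can choose $L\in W$ with $h^0(L)=p$. Let $U=H^0(L)$, which is the kernel of $\varphi$ on the fibre $A|_L$.

The last term of the resolution consists of the single summand with $t=p$, $\beta=\emptyset$ and $\alpha$ equal to the rectangle $\kappa$ with $p$ rows of length $s-p$. By \eqref{mixed},
$$F_{ps}\simeq(S_\kappa A)(-p\Theta).$$
Near $L$, the scheme $W$ is defined by $ps$ equations, which form a regular sequence. Hence
$$\ell=\ker\bigl(F_{ps}|_L\longrightarrow F_{ps-1}|_L\bigr)=\Tor_{ps}(\OO_W,\CC(L))$$
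is a line. By equivariance, $\ell$ is preserved by the stabilizer of $\varphi|_L$ in $GL(A|_L)\times GL(B|_L)$. This stabilizer surjects onto the parabolic subgroup of $GL(A|_L)$ preserving $U$, while $GL(B|_L)$ acts on $F_{ps}|_L$ by scalars. An irreducible representation contains only one line fixed by a given Borel subgroup. We conclude that $\ell$ corresponds to the highest weight line
$$S_\kappa U=(\wedge^pU)^{\otimes(s-p)}\subseteq S_\kappa A|_L.$$

Choose a reduced divisor $E$ of degree $p$, disjoint from $D$, with $H^0(L(-E))=0$, and set $Q=P_E^{\otimes(s-p)}$. The evaluation map $A\to\bigoplus_{x\in E}\cL_x$ restricts to an isomorphism on $U$. Applying $S_\kappa$ to it, we obtain a map $S_\kappa A\to Q$ which is nonzero on $S_\kappa U$. Multiplying by a section as in the statement, we get a map
$$u:F_{ps}(c\Theta)\otimes P\longrightarrow\OO_X$$
which is nonzero on the line determined by $\ell$.

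Since $F_{ps}$ is the leftmost term of $F_\bullet$, the map $u$ defines a morphism of complexes
$$F_\bullet(c\Theta)\otimes P\longrightarrow\OO_X[ps-1].$$
Its derived restriction to the point $L$ is nonzero on cohomology in degree $1-ps$, so it is nonzero in the derived category. Therefore $\Ext^{ps-1}(\cI_W(c\Theta)\otimes P,\OO_X)\neq 0$. This group is Serre dual to $H^{\rho+1}(\cI_W(c\Theta)\otimes P)$.
\end{proof}

\begin{example}
On a general curve, the ideal of every nonempty locus $W^1_d$ with $d\leq g-1$ has $\Theta$-regularity $3$. For $g=2k$, the $\frac{1}{k+1}\binom{2k}{k}$ pencils of minimal degree impose independent conditions on a general translate of $|2\Theta|$. In genus $9$, on the other hand, the $42$ points of $W^2_8$ impose dependent conditions on every translate of $|2\Theta|$, although $h^0(2\Theta)=512$.
\end{example}

\begin{remark}
Our results do not cover loci of excess dimension, for which the answer depends on the curve. If $C$ is hyperelliptic and $2r<d\leq g-1$, then the variety underlying $W^r_d$ is a translate of $W_{d-2r}$. By \cite{PP1}, Theorem 4.1, its ideal has $\Theta$-regularity at most $3$, however large $r$ is.
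\end{remark}

\section{\bf Theta duals and difference varieties}

We return to arbitrary $p,s\geq 1$. Let ${\bf\Theta}\subset Y\times X$ be the pull-back of $W_{g-1}$ under the tensor product map, so that its fibre over $M\in Y$ is $\Theta_M$.

\begin{definition}
The \emph{theta dual} $V(W)$ is the largest closed subscheme $S\subseteq Y$ such that $S\times W\subseteq{\bf\Theta}$.
\end{definition}

The main result of this section identifies $V(W)$. It also expresses the cohomology of $\cI_W(\Theta_M)$ through the local syzygies of the difference variety at $M$.

\begin{theorem}\label{dual}
Assume that $\dim W=\rho$, and let $Z=Z_{s-1,r}\subset Y$.
\begin{itemize}
\item[(a)] We have $V(W)=Z$ as schemes.
\item[(b)] For every $M\in Y$ and every $q\leq\rho$,
$$H^q(X,\cI_W(\Theta_M))^*\simeq\Tor_q^{\OO_Y}(\OO_Z,\CC(M)).$$
\end{itemize}
\end{theorem}

\subsection*{\bf Preliminary results}

The first lemma is the description of the theta dual given in \cite{PP4}, \S4. We recall the argument, since $W$ need not be reduced.

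\begin{lemma}\label{represent}
The transform $H=\Phi(\OO_X(\Theta))$ is a line bundle on $Y$, and
$$\cH^0\Phi(\cI_W(\Theta))\simeq H|_{V(W)}.$$
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{fibre}. Let $\cF$ and $\cG$ be coherent sheaves on $X$ and $Y$ respectively. Since $\Phi(\cF)$ is concentrated in degrees $\leq 0$, Grothendieck duality gives
$$\Hom(\cH^0\Phi(\cF),\cG)\simeq H^0\bigl(Y\times X,(\cG\boxtimes\cF)\otimes\cP^{-1}\bigr).$$
For $\cF=\OO_X(\Theta)$, the identity of $H$ corresponds to a section whose divisor is ${\bf\Theta}$. We also have an exact sequence
$$\cH^0\Phi(\OO_W(\Theta))\longrightarrow H\longrightarrow\cH^0\Phi(\cI_W(\Theta))\longrightarrow 0.$$
For a closed subscheme $S\subseteq Y$, the composite of the first map with $H\to H|_S$ corresponds to the restriction of that section to $S\times W$. It vanishes precisely when $S\times W\subseteq{\bf\Theta}$. Hence $V(W)$ exists and the cokernel is $H|_{V(W)}$.
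\end{proof}

\begin{lemma}\label{nonempty}
The scheme $V(W)$ is nonempty.
\end{lemma}

\begin{proof}
Let $E$ and $E'$ be effective divisors of degrees $s-1$ and $p-1$, disjoint from $D$, and let $M=\OO_C(E-E')$. The divisor $\Theta_M$ is defined by the determinant of
$$\pi_*\cL(D+E)\longrightarrow\pi_*\bigl(\cL(D+E)|_{(D+E')\times X}\bigr).$$
Locally this is a square matrix of size $m+p+s-1$, obtained from $\varphi$ by adding $s-1$ columns and $p-1$ rows. Expanding along these, we see that its determinant lies in the ideal generated by the minors of $\varphi$ of size $m+1$. Thus $W\subseteq\Theta_M$.
\end{proof}

The next fact about difference maps is well known (cf.\ \cite{ACGH}, Ch.~V, Exercises D, and \cite{FMP}, \S3). We include a proof in the range that we need.

\begin{lemma}\label{birational}
The difference map $C_{s-1}\times C_r\to Z$ is birational.
\end{lemma}

\begin{proof}
Put $a=s-1$ and $b=r$. Since $(a+1)(b+1)\leq g$, we have $a+b\leq g-1-ab$. If $ab=0$, the statement is the birationality of the Abel--Jacobi map, so we assume that $ab\geq 1$. Then $a+b\leq g-2$. Also, $C$ is not hyperelliptic, since otherwise $W$ would have dimension at least $d-2r=\rho+ab$.

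Let $(E,E')$ and $(G,G')$ lie over the same general point of $Z$. The projectivized tangent space to $Z$ at this point is the span of $E+E'$ in canonical space, and it is also the span of $G+G'$. By the general position theorem, the span of at most $g-2$ general points of the canonical curve contains no further point of the curve. Hence $E+E'=G+G'$. Together with $E-E'\sim G-G'$, this gives $2E\sim 2G$ and $2E'\sim 2G'$.

Suppose for instance that $a\leq b$. Then $2a\leq g$, and $h^0(2E)=1$, as one sees by specializing $E$ to $a$ times a non-Weierstrass point. Thus $E=G$, and consequently $E'=G'$.
\end{proof}

\subsection*{\bf The transform of the first strand}

\begin{proof}[Proof of Theorem \ref{dual}]
Write $V=V(W)$. This scheme does not depend on $D$, and we begin by choosing $D$ so that the following holds.

\medskip
\noindent
$(*)$ \emph{If $0\leq a<s-1$ and $E$ is an effective divisor of degree $s-1-a$ supported on $D$, then $E+Z_{a,r}$ is not an associated subvariety of $V$.}
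\medskip

A general divisor $D=\sum x_k$ of any given degree has this property. Indeed, $V$ has finitely many associated subvarieties. If $(*)$ failed for general $D$, there would be an $a<s-1$ and integers $n_k\geq 0$, not all zero, such that $\sum n_kx_k+Z_{a,r}$ is independent of the points $x_k$. Then $Z_{a,r}$ would be invariant under $n_k(x-y)$ for all $x,y\in C$. When $n_k\neq 0$ these classes generate $J$, which is incompatible with $\dim Z_{a,r}<g$.

Let $K\subseteq F_\bullet$ be the subcomplex formed by the summands with $t=1$, and let $K'=F_\bullet/K$. We have an exact triangle
\begin{equation}\label{triangle}
\Phi(K'(\Theta))\longrightarrow\Phi(\cI_W(\Theta))\longrightarrow\Phi(K(\Theta))\longrightarrow\Phi(K'(\Theta))[1].
\end{equation}
By Corollary \ref{contributions} (ii), with $c=1$, we have $H^q(K'(\Theta)\otimes P)=0$ for all $q\leq\rho$ and all $P$. Hence $\Phi(K'(\Theta))$ is concentrated in degrees $\leq-\rho-1$. The second map in \eqref{triangle} is therefore an isomorphism on cohomology sheaves in degrees $\geq-\rho$, and the same is true after derived restriction to a point of $Y$. In particular, $\Phi(K(\Theta))$ has no cohomology in positive degrees, and Lemma \ref{represent} gives
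$$\cH^0\Phi(K(\Theta))\simeq H|_V.$$

We next analyze $K$ term by term. For $t=1$, the partition $\alpha$ is a row of some length $a\leq s-1$, and $\beta$ is a column of some length $e\leq r$. Denote the corresponding summand by $K_{a,e}$. It lies in degree $-a-e$. Filtering $K$ by the degree of its terms, we see that $\Phi(K(\Theta))$ is an iterated extension of the complexes
$$\Phi(K_{a,e}(\Theta))[-a-e].$$
By \eqref{summand} and Proposition \ref{picard} (iii), each of these is a direct summand of a sum of complexes $R\delta_*\cN[-e]$, and so it is concentrated in degrees $\geq e$. It follows that $\Phi(K(\Theta))$ has no cohomology in negative degrees either. Thus
\begin{equation}\label{strand}
\Phi(K(\Theta))\simeq H|_V.
\end{equation}

The functor $\cH^0$ is left exact on complexes concentrated in degrees $\geq 0$. Hence $H|_V$ has a finite filtration whose successive quotients embed in the sheaves
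$$\cG_a=\cH^{-a}\Phi(K_{a,0}(\Theta)),\qquad 0\leq a\leq s-1,$$
with one quotient for each $a$. The sheaf $\cG_a$ is a direct summand of a sum of sheaves $\delta_*\cN$. Here $\delta:C^{a+r}\to Y$ has image $E+Z_{a,r}$, where $E$ is effective of degree $s-1-a$ and supported on $D$. Each $\delta_*\cN$ is a torsion-free sheaf on this integral image. Therefore every associated subvariety of $V$ has the form $E+Z_{a,r}$. By $(*)$, only $a=s-1$ can occur. As $V$ is nonempty by Lemma \ref{nonempty}, it is supported on $Z$ and has no embedded components.

It remains to show that $V$ has length one at the generic point of $Z$. For $a<s-1$ the sheaf $\cG_a$ vanishes there, since its support has dimension smaller than that of $Z$. So it suffices to prove that $\cG_{s-1}$ has rank at most one on $Z$. By \eqref{mixed},
$$K_{s-1,0}(\Theta)\simeq S_{(s-1,\,0^m,\,(-1)^r)}A,$$
which is a direct summand of $\Sym^{s-1}A\otimes\wedge^rA^*$. The latter is the part of $A^{\otimes(s-1)}\otimes(A^*)^{\otimes r}$ on which $\mathfrak S_{s-1}\times\mathfrak S_r$ acts by a one-dimensional character. By Proposition \ref{picard} (iii), $\cG_{s-1}$ is then contained in an eigensheaf of $\delta_*\cN$, where $\delta:C^{s-1+r}\to Z$ is the difference map. By Lemma \ref{birational}, the group acts simply transitively on a general fibre of $\delta$. A general fibre of $\delta_*\cN$ is thus the regular representation, in which each one-dimensional character occurs once. This proves (a).

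For (b), we take the derived restriction of \eqref{triangle} to $M$. Using \eqref{fibre}, \eqref{strand} and (a), we obtain for $q\leq\rho$
$$H^q(\cI_W(\Theta_M))^*\simeq\cH^{-q}\bigl(H|_Z\otimes^L\CC(M)\bigr)\simeq\Tor_q^{\OO_Y}(\OO_Z,\CC(M)).$$
\end{proof}

\begin{remark}
Suppose that $\rho\geq 1$. If $M\notin Z$, part (b) shows that $h^0(\OO_W(\Theta_M))=1$ and that $H^q(\OO_W(\Theta_M))=0$ for $0<q<\rho$. If $M\in Z$, it shows that $h^0(\OO_W(\Theta_M))$ is the minimal number of local equations of $Z$ at $M$.
\end{remark}

\section{\bf Translates of Brill--Noether loci on a Petri general curve}

In this section $C$ is Petri general.

\subsection*{\bf Equations of difference varieties}

For $L\in X$ we write $\Theta_L\subset Y$ for the fibre of ${\bf\Theta}$ over $L$. Since $W$ is now reduced, a section of a line bundle on $S\times W$ is zero as soon as it vanishes on $S\times\{L\}$ for every $L\in W$. Theorem \ref{dual} (a) therefore becomes the equality of schemes
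\begin{equation}\label{intersection}
\bigcap_{L\in W^r_d}\Theta_L=Z_{s-1,r}.
\end{equation}

\begin{corollary}\label{equations}
Let $a,b\geq 0$. The variety $Z_{a,b}$ lies in a translate of the theta divisor if and only if $(a+1)(b+1)\leq g$. In that case it is the scheme-theoretic intersection of the translates which contain it.
\end{corollary}

\begin{proof}
If $(a+1)(b+1)\leq g$, apply \eqref{intersection} with $r=b$ and $d=g-1-a+b$. Otherwise $W^b_d$ is empty, so every $L\in\Pic^d(C)$ has $h^1(L)\leq a$. For general $E\in C_a$ and $E'\in C_b$ we then have $h^0(L(E))=b$ and $h^0(L(E-E'))=0$. Thus no translate contains $Z_{a,b}$.
\end{proof}

\begin{example}
In genus $6$, the threefold $W_2-W_1$ is cut out by the five theta translates attached to the five pencils of degree $4$. In genus $4$, the surface $C-C$ is cut out by the two translates attached to the trigonal pencils. When the curve acquires a vanishing thetanull, these two pencils coincide. Theorem \ref{dual} still holds for the resulting scheme of length two, whereas \eqref{intersection} does not.
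\end{example}

For $L\in\Pic^{g-1}(C)$, the divisors $\Theta_L+\Theta_{\omega_C\otimes L^{-1}}$ all belong to the linear series of second order theta divisors on $J$. The subseries of divisors containing $Z_{r,r}$ was studied in \cite{We} for $r=1$ and in \cite{PaPr} for $r=2$. We can determine its base locus.

\begin{corollary}
If $r\geq 1$ and $g>(r+1)^2$, then $Z_{r,r}$ is the set-theoretic intersection of the divisors $\Theta_L+\Theta_{\omega_C\otimes L^{-1}}$ with $L\in W^r_{g-1}$.
\end{corollary}

\begin{proof}
All these divisors contain $Z_{r,r}$. Suppose conversely that $\xi$ lies on all of them. By Serre duality, $W^r_{g-1}$ is then the union of the closed subsets $\{L\mid\xi\in\Theta_L\}$ and $\{L\mid\xi^{-1}\in\Theta_L\}$. It is irreducible by \cite{FL}, since $\rho\geq 1$. By \eqref{intersection}, either $\xi$ or $\xi^{-1}$ lies in $Z_{r,r}$, and this variety is symmetric.
\end{proof}

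\subsection*{\bf Inclusions between translates}

\begin{theorem}\label{translates}
Assume that $p,s\geq 2$. Let $r'\geq 0$ and $d'$ satisfy $s'=g-d'+r'\geq 1$, and let $M\in\Pic^{d'-d}(C)$. Then $M+W^r_d\subseteq W^{r'}_{d'}$ if and only if $r'\leq r$, $s'\leq s$ and $M\in Z_{s-s',r-r'}$.
\end{theorem}

To deduce this from \eqref{intersection}, we need to cancel a copy of $C$ from a difference variety. For the loci $W_a$ the corresponding statement is classical.

\begin{lemma}\label{cancellation}
Assume that $p,s\geq 2$, and let $0\leq a\leq s-1$ and $0\leq b\leq r$. Let $M$ be a line bundle on $C$.
\begin{itemize}
\item[(i)] If $M(x)\in Z_{a,b}$ for all $x\in C$, then $a\geq 1$ and $M\in Z_{a-1,b}$.
\item[(ii)] If $M(-x)\in Z_{a,b}$ for all $x\in C$, then $b\geq 1$ and $M\in Z_{a,b-1}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{translates}]
The condition is sufficient, since subtracting $r-r'$ points lowers $h^0$ by at most $r-r'$.

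Suppose conversely that $M+W^r_d\subseteq W^{r'}_{d'}$. Then $h^0(L\otimes M\otimes M')\neq 0$ for all $L\in W^r_d$ and all $M'\in Z_{s'-1,r'}$. By \eqref{intersection},
$$M+Z_{s'-1,r'}\subseteq Z_{s-1,r}.$$
Consider more generally an inclusion $M+Z_{u,v}\subseteq Z_{a,b}$ with $a\leq s-1$ and $b\leq r$. If $u\geq 1$, we apply Lemma \ref{cancellation} (i) to every point of $M+Z_{u-1,v}$. This gives $a\geq 1$ and $M+Z_{u-1,v}\subseteq Z_{a-1,b}$. If $v\geq 1$, part (ii) lowers $v$ and $b$ in the same way. After $s'-1$ steps of the first kind and $r'$ steps of the second, we arrive at $s'\leq s$, $r'\leq r$ and $M\in Z_{s-s',r-r'}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cancellation}]
Put $e=p+s-1$. From $(p-2)(s-2)\geq 0$ we get $g\geq ps\geq 2e-2$. Thus $W^1_e$ is finite, and $C$ carries no pencil of degree less than $e$. Note that $a+b+1\leq e$, and that equality forces $a,b\geq 1$. These are the only properties of $a$ and $b$ that we use. As they are symmetric, (ii) follows from the argument for (i) applied to $M^{-1}$.

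To prove (i), choose an irreducible curve
$$\Gamma\subseteq\{(x,E,E')\in C\times C_a\times C_b\mid M(x)\simeq\OO_C(E-E')\}$$
which dominates $C$, and write $(x_u,E_u,E'_u)$ for the point $u\in\Gamma$. For all $u,v\in\Gamma$ we have a linear equivalence of effective divisors of degree $a+b+1$,
\begin{equation}\label{equivalence}
E_u+E'_v+x_v\sim E_v+E'_u+x_u.
\end{equation}

We claim that the two sides are always equal. If not, they are distinct for general $(u,v)$. Then $a+b+1=e$, and their class lies in the finite set $W^1_e$, so it is constant on $\Gamma\times\Gamma$. Fixing $u$, we find that the class of $E'_v+x_v$ does not depend on $v$. Its degree $b+1$ is less than $e$, because $a\geq 1$, so the divisor $E'_v+x_v$ itself does not depend on $v$. This is absurd, as $x_v$ sweeps out $C$.

The two sides of \eqref{equivalence} being equal, the divisor $G=E_u-E'_u-x_u$ is independent of $u$. Choose $u$ so that $x_u$ lies outside the support of $G$. Then $x_u$ occurs in $E_u-E'_u$ with coefficient one, and so $x_u\leq E_u$. Hence $a\geq 1$ and
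$$M\simeq\OO_C\bigl((E_u-x_u)-E'_u\bigr)\in Z_{a-1,b}.$$
\end{proof}

\end{document}
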